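# Exact remaining uncertainty under universal hashing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan and Hayashi gave four upper bounds on the conditional Rényi entropy of a memoryless source given side information and a universal hash value. They proved one of them tight and asked for matching lower bounds. We determine the exact value in all four cases, at every rate. One more of their bounds is tight, and the other two are strictly improved. We also determine the exact decay exponents, and we characterize the worst-case entropy of an arbitrary source up to an additive constant. In particular, every universal₂ hash is within one bit of the optimal encoder for Arimoto's entropy of any order α ≥ 1/2. Below order 1/2 this fails by an amount linear in the block length.

## 1. Setting and previous results

Let P be the law of (A,E) on a finite set 𝒜×ℰ, with P(e)>0 for all e and H(A|E)>0. Sums over a run only over the support of P(·|e). Logarithms are natural, and $|x|^+=\max\{x,0\}$. Define

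$$H_\alpha(A|E)=\frac1{1-\alpha}\log\sum_eP(e)\sum_aP(a|e)^\alpha,$$

$$H^\uparrow_\alpha(A|E)=\frac\alpha{1-\alpha}\log\sum_eP(e)\Big(\sum_aP(a|e)^\alpha\Big)^{1/\alpha}.$$

The second is Arimoto's entropy. Order 1, and order ∞ for $H^\uparrow$, are defined by continuity. We abbreviate these numbers to $H_\alpha$ and $H^\uparrow_\alpha$. The source is *flat* if every P(·|e) is uniform on its support.

A *hash* is a random function F from the source alphabet to {1,…,M}, independent of the source. For ε≥1, it is *ε-universal* if Pr[F(a)=F(a′)]≤ε/M whenever a≠a′. The case ε=1 is the universal₂ class. *Random binning*, written $F_0$, has independent uniform values. The remaining uncertainties are

$$U_\alpha(F)=H_\alpha(A\mid E,F,F(A)),\qquad U^\uparrow_\alpha(F)=H^\uparrow_\alpha(A\mid E,F,F(A)).$$

For the source $P^n$, with R>0 and $M=\lfloor \exp(nR)\rfloor$, put

$$G_\alpha(R)=\limsup_n\frac1n\sup_FU_\alpha(F),\qquad \Gamma_\alpha(R)=\liminf_n\Big(-\frac1n\log\sup_FU_\alpha(F)\Big).$$

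The suprema are over ε-universal hashes, with ε fixed. Define $G^\uparrow_\alpha$ and $\Gamma^\uparrow_\alpha$ in the same way.

### The bounds of Tan and Hayashi

For ε=1, their main theorem [1, Theorem 2] and their Remark 1 give

$$G_{1-s}(R)\le|H_{1-s}-R|^+\qquad(0\le s\le1),\tag{T1}$$

$$G_{1+s}(R)\le\max_{0\le t\le s}\frac ts(H_{1+t}-R)\qquad(s>0),\tag{T2}$$

$$G^\uparrow_\alpha(R)=|H^\uparrow_\alpha-R|^+\qquad(1/2\le\alpha\le1),\tag{T3}$$

$$G^\uparrow_\alpha(R)\le\frac1r\max_{0\le\mu\le r}\big\{-\log\mathbb E\,q_\alpha(A|E)^\mu-\mu R\big\}\qquad(1<\alpha<\infty).\tag{T4}$$

Here r=1−1/α, and $q_\alpha(\cdot|e)$ is the distribution proportional to $P(\cdot|e)^\alpha$. I have merged their two-case formulas using concavity. Bound (T4) is their bound in terms of $H_{1+t|1+s}$, with α=1+s and μ=t/α.

Their Theorem 4 gives

$$\Gamma_{1-s}(R)\ge\Big|\max_{s\le\lambda\le1}\lambda(R-H_{1-\lambda})\Big|^+\tag{T5}$$

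and the "≥" half of Theorem 4(b) below. Their concluding section asks for matching converses to both theorems. To my knowledge, these remain the best bounds stated for this problem.

### Other relevant work

- Merhav [2] studied erasure decoding for Slepian–Wolf codes. Through identity (1) below, his Gallager–Forney calculation (§3) gives the upper bound in Theorem 1(a). His type enumeration (§5.4) gives a variational formula for the random-binning value. What Theorem 1(a) adds is that the two always coincide, and so determine the worst case.
- At α=∞, the value for optimal encoders is the Slepian–Wolf strong converse exponent of Oohama and Han [3].
- Regula and Cheng [4] recently proved constant-factor one-shot bounds for randomness extraction. These concern the uniformity of the hash value, not the uncertainty left in the source.

## 2. Results

Put $\Lambda(\rho)=\rho H^\uparrow_{1/(1+\rho)}$ for ρ≥−1. For σ≥0 and λ>0, let

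$$\Phi(\sigma,\lambda)=\log\sum_eP(e)\Big(\sum_aP(a|e)^{1-\sigma}\Big)\Big(\sum_aP(a|e)^{\sigma/\lambda}\Big)^\lambda,$$

and set Φ(0,0)=0. Up to sign, this is the Forney function of [2].

**Theorem 1 (exact remaining uncertainty).** For every ε≥1 and R>0, the following hold as true limits and are attained by random binning.

(a) For 0<s≤1,
$$G_{1-s}(R)=\frac1s\Big|\min_{s\le\lambda\le1}\{\Phi(s,\lambda)-\lambda R\}\Big|^+.$$

(b) For s>0, (T2) is an equality.

(c) For 1/2≤α≤1, (T3) holds.

(d) For 1<α≤∞ and r=1−1/α,
$$G^\uparrow_\alpha(R)=\max_{0\le\mu\le r}\frac\mu r\big(H^\uparrow_{1/(1-\mu)}-R\big).$$

In (c) and (d), every sequence of ε-universal hashes has this limit, and no sequence of hashes does better.

Part (c) is known and is included for completeness.

**Corollary 2 (strict improvement).**

(a) For 0<s<1, let $R_s$ be the average of H(A|E=e) with weights proportional to $P(e)\sum_aP(a|e)^{1-s}$. Then (T1) is strict exactly when $R_s<R<H_{1-s}$. The least rate at which $G_{1-s}$ vanishes is
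$$\min_{s\le\lambda\le1}\Phi(s,\lambda)/\lambda .$$
It is strictly below $H_{1-s}$ whenever $R_s<H_{1-s}$. This holds for every non-flat source with constant E.

(b) For a non-flat source and 1<α<∞, we have $H^\uparrow_\alpha<H(A|E)$, and (T4) is strict whenever $H^\uparrow_\alpha\le R\le H(A|E)$.

**A correction to [1].** Theorem 3(1) of [1] asserts that the random-binning threshold is at least $H_{1-s}$ for all s up to a positive constant $s_0$. Corollary 2(a) disproves this. For example, take P=(0.9,0.1), constant E and s=1/2, which satisfies $s\le s_0$. The choice λ=3/4 bounds the threshold by
$$\tfrac23H_{1/2}+\tfrac13H_{2/3}\approx0.451<0.470\approx H_{1/2}.$$
The error is in the last asymptotic equality of [1, Lemma 4], which drops a divergence term.

The next theorem needs no memorylessness. For a positive random variable Y, write $\|Y\|_\rho=(\mathbb EY^\rho)^{1/\rho}$ and $\|Y\|_0=\exp\mathbb E\log Y$. Throughout, p denotes the random variable P(A|E).

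**Theorem 3 (one-shot characterization).** Consider any finite source, any M≥1 and any ε-universal F.

(a) Let 0<s≤1. List P(·|e) as $p_1\ge p_2\ge\cdots$, padded with zeros, and put
$$\Xi=\sum_eP(e)\Big(\sum_aP(a|e)^{1-s}\Big)\Big[\frac1M\sum_{i\le M}p_i^s+\Big(\frac1M\sum_{i>M}p_i\Big)^s\Big].$$
Then
$$\exp(sU_{1-s}(F))\le1+\varepsilon\Xi,\qquad \exp(sU_{1-s}(F_0))\ge(1+\Xi)/33.$$

(b) Let s>0 and $\Theta=\mathbb E\min\{1,Mp\}^s$. Then
$$\exp(-sU_{1+s}(F))\ge(1+\varepsilon)^{-s}\Theta,\qquad \exp(-sU_{1+s}(F_0))\le\big(4^s+2(1+16s)^s\big)\Theta .$$

(c) Let 1/2≤α≤∞ and ρ=1/α−1. Put
$$L=\inf_g\log\|1/g(A,E)\|_\rho,$$
where g ranges over functions from the support of P to (0,1] with $\sum_ag(a,e)\le M$ for every e. Then
$$L\le U^\uparrow_\alpha(F)\le L+\log(1+\varepsilon).$$
The lower bound holds for every hash and every α>0.

So in all three cases the worst case is determined up to an additive constant independent of the source and of M. In (c), every universal₂ hash is within one bit of the best encoder.

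**Theorem 4 (exact exponents).** For every ε≥1 and R>0, the following hold as true limits and are attained by random binning.

(a) For 0<s≤1,
$$\Gamma_{1-s}(R)=\Big|\max_{s\le\lambda\le1}\Big\{\lambda R-\Phi\Big(\max\Big\{s,\frac\lambda{1+\lambda}\Big\},\lambda\Big)\Big\}\Big|^+.$$
For a non-flat source and s<1, this strictly exceeds (T5) for all large R.

(b) For 1/2≤α<∞,
$$\Gamma^\uparrow_\alpha(R)=\Big|\max_{|1/\alpha-1|^+\le\lambda\le1}\{\lambda R-\Lambda(\lambda)\}\Big|^+.$$
For 1≤α<∞, $\Gamma_\alpha(R)$ has the same value.

The results of [1] do not cover Arimoto orders below 1/2. There the answer changes form.

**Theorem 5 (orders below 1/2).** Let 0<α<1/2 and ρ=1/α−1>1.

(a) For random binning, $\frac1nU^\uparrow_\alpha(F_0)\to|H^\uparrow_\alpha-R|^+$.

(b) For every ε>1,
$$G^\uparrow_\alpha(R)=|H^\uparrow_\alpha-R/\rho|^+,\qquad\Gamma^\uparrow_\alpha(R)=|R-\rho H^\uparrow_\alpha|^+.$$

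(c) For ε=1,
$$G^\uparrow_\alpha(R)\le\frac1\rho\max\Big\{0,\ \Lambda(\rho)-\rho R,\ \min_{0\le\lambda\le1}\big[\Lambda(\rho-1+\lambda)-\lambda R\big]\Big\}.$$
Equality holds at every rate if E is a function of A, in particular if there is no side information. For any source, equality holds if R≥log|𝒜| or ρR≤Λ(ρ)−Λ(ρ−1).

Part (a) parallels known results on guessing [5] and is included for contrast. Take a uniform source with no side information, put c=log|𝒜|, and let c/ρ<R<c. The values in (a), (c) and (b) are then
$$c-R\;<\;c-c/\rho\;<\;c-R/\rho .$$
So (T3) does not extend to any order below 1/2.

I do not determine the exact value in (c) for general side information at the remaining rates, nor the corresponding exponent. Both lie outside the range of orders treated in [1].

## 3. Preliminaries

### A common form for both entropies

For κ≥0, define
$$X_\kappa=\sum_{a'\ne A}\mathbf 1\{F(a')=F(A)\}\big(P(a'|E)/p\big)^\kappa .$$
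Expanding the definitions shows that each remaining uncertainty of finite order has the form
$$U=\log\|1+X_\kappa\|_\rho,\qquad(\kappa,\rho)=\begin{cases}(1,\ 1-\alpha)&\text{for }U_\alpha,\\(\alpha,\ 1/\alpha-1)&\text{for }U^\uparrow_\alpha.\end{cases}\tag{1}$$

For ρ=1/α−1≥−1 and any conditioning variable B, Hölder's inequality (Gibbs' inequality if ρ=0) gives the standard formula
$$H^\uparrow_\alpha(A|B)=\inf_q\log\|1/q(A|B)\|_\rho .\tag{2}$$
The infimum is over conditional distributions with q(A|B)>0 almost surely. For α<∞, the unique minimizer is proportional to $P(\cdot|B)^\alpha$.

### Types

Let Q range over distributions on the support of P. Write
$$D(Q)=D(Q\|P),\qquad h(Q)=H_Q(A|E),\qquad\ell(Q)=-\mathbb E_Q\log P(A|E).$$
The function h is concave, ℓ is linear, and
$$D(Q)=D(Q_E\|P_E)+\ell(Q)-h(Q).\tag{3}$$

Let $\hat Q$ be the joint type of $(A^n,E^n)$. Let T be the set of sequences a′ such that $(a',E^n)$ has type $\hat Q$, and put N=|T|. We use these standard facts [6]:

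- The number J of joint types is polynomial in n.
- Given $(E^n,\hat Q)$, the sequence $A^n$ is uniform on T.
- Uniformly over types, $\log N=nh(\hat Q)+O(\log n)$ and $\log\Pr[\hat Q=Q]=-nD(Q)+O(\log n)$.
- $P^n(A^n|E^n)=\exp(-n\ell(\hat Q))$.

Consequently, for continuous φ,
$$\frac1n\log\mathbb E\exp(n\varphi(\hat Q))\to\max_Q\{\varphi(Q)-D(Q)\}.\tag{4}$$

### Variational formulas

The Gibbs variational principle gives
$$\max_Q\{\rho h(Q)-D(Q)\}=\Lambda(\rho)\quad(\rho\ge-1),\qquad\min_Q\{D(Q)+t\ell(Q)\}=tH_{1+t},\tag{5}$$
$$\max_{Q,Q':\,Q_E=Q'_E}\big\{-D(Q)+\sigma(\ell(Q)-\ell(Q'))+\lambda h(Q')\big\}=\Phi(\sigma,\lambda).\tag{6}$$
For the first identity, use (3) and optimize $Q_{A|E}$, then $Q_E$. By (3), its objective is concave for every ρ≥−1. For (6), first optimize $Q'_{A|E}$, which gives $\lambda\sum_eQ_E(e)\log\sum_aP(a|e)^{\sigma/\lambda}$, and then optimize Q.

By (6), Φ is convex. Taking Q′=Q in (6) gives the inequality below, and direct substitution gives the equality:
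$$\Phi(\sigma,\lambda)\ge\Lambda(\lambda)=\Phi\Big(\frac\lambda{1+\lambda},\lambda\Big).\tag{7}$$

We also use two standard tools. The minimax theorem allows max and min to be exchanged for a continuous concave–convex function on compact convex sets. The Paley–Zygmund inequality states that $\Pr[Y>\mathbb EY/2]\ge(\mathbb EY)^2/(4\mathbb EY^2)$ for Y≥0 with positive mean.

## 4. Proof of Theorem 3

Let $W=p(1+X_1)$ be the P(·|E)-mass of the bin containing A. By (1),
$$\exp((1-\alpha)U_\alpha)=\mathbb E(W/p)^{1-\alpha}.$$
Under random binning, given (A,E)=(a,e), W stochastically dominates
$$Y=\sum_i\xi_ip_i,$$
where the $\xi_i$ are independent Bernoulli(1/M) variables. Indeed, W has the law of Y with the coefficient belonging to a set to 1.

**(a)** We split the sum into a head and a tail, as in Rosenthal-type inequalities [7]. Fix e and put
$$S=\frac1M\sum_{i\le M}p_i^s,\qquad\nu=\frac1M\sum_{i>M}p_i .$$
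Use subadditivity of $x^s$ to separate the term of A, each other head term, and the rest of the tail. Jensen's inequality on the tail then gives
$$\mathbb E[W^s\mid A,E]\le p^s+\varepsilon S+(\varepsilon\nu)^s.$$
Dividing by $p^s$ and averaging proves the upper bound.

For the lower bound, an index i≤M is the first with $\xi_i=1$ with probability $M^{-1}(1-1/M)^{i-1}\ge1/(3M)$. Hence $\mathbb EY^s\ge S/3$.

If $\nu\le p_M$, then $\nu^s\le S$. If $\nu>p_M$, the tail sum $\sum_{i>M}\xi_ip_i$ has mean ν and second moment at most $\nu^2+p_M\nu\le2\nu^2$. By Paley–Zygmund it exceeds ν/2 with probability at least 1/8, so $\mathbb EY^s\ge\nu^s/16$.

In both cases $\mathbb EY^s\ge(S+\nu^s)/32$. Since also W≥p,
$$\exp(sU_{1-s}(F_0))\ge\max\{1,\Xi/32\}\ge(1+\Xi)/33 .$$

**(b)** The first bound follows as in [1, Lemma 1]. Since $\mathbb E[W\mid A,E]\le p+\varepsilon/M$, Jensen's inequality gives
$$\mathbb E(p/W)^s\ge\mathbb E\Big(\frac p{p+\varepsilon/M}\Big)^s\ge(1+\varepsilon)^{-s}\Theta .$$

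For the converse, fix e. Let τ be a median of p given E=e, so that p≥τ and p≤τ each have conditional probability at least 1/2. Then
$$\Theta_e:=\mathbb E[\min\{1,Mp\}^s\mid E=e]\ge\tfrac12\min\{1,M\tau\}^s.$$
The sum $\sum_{i:\,p_i\le\tau}\xi_ip_i$ has independent terms in [0,τ] and mean m≥1/(2M). By the Chernoff bound, it falls below m/2 with probability at most exp(−m/(8τ)). Using $\exp(-1/x)\le\min\{1,sx\}^s$ for x>0, we obtain
$$\Pr\Big[W<\frac1{4M}\,\Big|\,E=e\Big]\le\exp\Big(-\frac1{16M\tau}\Big)\le2(1+16s)^s\Theta_e .$$
On this event, use p/W≤1. Off it, $p/W\le4\min\{1,Mp\}$. Averaging over e proves the claim.

**(c)** Let F be any hash, and let q(a|e,f,m) be any candidate in (2). For each value f of F, put $g_f(a,e)=q(a|e,f,f(a))$. Then $0<g_f\le1$ and
$$\sum_ag_f(a,e)\le\sum_{m=1}^M\sum_aq(a|e,f,m)\le M .$$
So $\|1/g_f(A,E)\|_\rho\ge\exp L$ for each f. Taking the power mean over f and the infimum over q gives $U^\uparrow_\alpha(F)\ge L$.

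Conversely, take a feasible g and normalize it within each bin. The resulting q satisfies
$$\frac1{q(A|E,F,F(A))}=\frac V{g(A,E)},\qquad V=\sum_{a':\,F(a')=F(A)}g(a',E).$$
Universality gives $\mathbb E[V\mid A,E]\le1+(\varepsilon/M)M=1+\varepsilon$. Since ρ≤1, the conditional power mean of V of order ρ is also at most 1+ε. Therefore
$$\|V/g(A,E)\|_\rho\le(1+\varepsilon)\|1/g(A,E)\|_\rho .$$
Apply (2) and take the infimum over g. ∎

## 5. A moment formula

**Proposition 6.** Let κ>0 and $0\le t_0\le t_1\le1$. Put ψ(0)=0 and $\psi(x)=\min_{t_0\le t\le t_1}x^t$ for x>0. Let
$$\Delta=\{(t,\lambda):t_0\le t\le t_1,\ t\le\lambda\le1\}.$$
For the source $P^n$,
$$\lim_n\frac1n\log\sup_F\mathbb E\psi(X_\kappa)=\min_{(t,\lambda)\in\Delta}\{\Phi(\kappa t,\lambda)-\lambda R\}.$$
Random binning has the same limit.

*Proof. Upper bound.* This is the Gallager–Forney argument, as in [2]. For (t,λ)∈Δ with λ>0,
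$$\psi(X_\kappa)\le(X_{\kappa t/\lambda})^\lambda .$$
For t>0 this follows from subadditivity of $x^{t/\lambda}$. For t=0 it holds because then ψ≤1, and $X_0\ge1$ whenever $X_\kappa>0$.

Apply Jensen's inequality conditionally on $(A^n,E^n)$, and then universality. This gives
$$\mathbb E\psi(X_\kappa)\le(\varepsilon/M)^\lambda\exp(n\Phi(\kappa t,\lambda)).$$
For t=λ=0 the same bound is trivial.

*Lower bound.* Use random binning. Fix Q and Q′ with $Q_E=Q'_E$ and h(Q′)>0. Choose n-types $Q_n\to Q$ and $Q_n'\to Q'$ on the support of P with a common E-marginal, by rounding that marginal first. Put
$$u=h(Q')-R,\qquad v=\kappa(\ell(Q)-\ell(Q')).$$

Condition on a value of $(A^n,E^n)$ of type $Q_n$. Let B count the sequences $a'\ne A^n$ in the bin of $A^n$ for which $(a',E^n)$ has type $Q'_n$. Then B is binomial with mean $m=\exp(nu+o(n))$. Excluding $A^n$ does not affect this exponent, because h(Q′)>0. Each counted sequence contributes $\exp(nv+o(n))$ to $X_\kappa$.

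Since B is an integer and $\mathbb EB^2\le m^2+m$, Paley–Zygmund gives
$$\Pr[B\ge\max\{1,m/2\}]\ge\frac m{4(1+m)}.$$
As ψ is nondecreasing,
$$\begin{aligned}\liminf_n\frac1n\log\mathbb E\psi(X_\kappa)&\ge-D(Q)+\min\{u,0\}+\min_{t_0\le t\le t_1}t(v+|u|^+)\\&=\min_{(t,\lambda)\in\Delta}\{-D(Q)+tv+\lambda u\}.\end{aligned}$$

The last expression is continuous in (Q,Q′). Pairs with h(Q′)>0 are dense, as one sees by mixing both distributions with P. So the bound holds for all pairs with $Q_E=Q_E'$.

The expression in braces is concave in (Q,Q′) and affine in (t,λ). Maximize over pairs, exchange max and min, and apply (6). The result equals the upper bound. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Theorem 1(a).** By (1),
$$\max\{1,\mathbb EX_1^s\}\le\exp(sU_{1-s}(F))\le1+\mathbb EX_1^s .$$
Apply Proposition 6 with κ=1 and $t_0=t_1=s$.

**Theorem 1(b).** By Theorem 3(b), it suffices to evaluate Θ. By (4), the minimax theorem and (5),
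$$-\frac1n\log\Theta\to\min_Q\{D(Q)+s|\ell(Q)-R|^+\}=\max_{0\le t\le s}t(H_{1+t}-R).$$

**Theorem 1(c) and (d).** We claim that for every ρ≥−1,
$$0\le L-\log\big\|\max\{1,N/M\}\big\|_\rho\le\log J.\tag{8}$$
For the upper bound, take g=min{1,M/(JN)}. It is feasible because each conditional type class contributes at most M/J to $\sum_ag(a,e)$.

For the lower bound, any feasible g satisfies $\mathbb E[g\mid E^n,\hat Q]\le\min\{1,M/N\}$. The conditional power mean of 1/g of order ρ≥−1 is at least its conditional harmonic mean. That harmonic mean is at least max{1,N/M}, which proves (8).

For ρ>0, (4), (5) and (8) give
$$\frac Ln\to\frac1\rho\max_Q\{\rho|h(Q)-R|^+-D(Q)\}=|H^\uparrow_\alpha-R|^+.\tag{9}$$
For ρ=0, the law of large numbers gives $L/n\to|H(A|E)-R|^+$. For ρ=−r<0,
$$\frac Ln\to\frac1r\min_Q\max_{0\le\mu\le r}\{D(Q)+\mu(h(Q)-R)\}=\frac1r\max_{0\le\mu\le r}\{-\Lambda(-\mu)-\mu R\}.$$
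The exchange is valid because D+μh is convex for μ≤1, by (3). Finally, $-\Lambda(-\mu)=\mu H^\uparrow_{1/(1-\mu)}$, and Theorem 3(c) gives all the assertions. ∎

**Corollary 2(a).** The function $f(\lambda)=\Phi(s,\lambda)-\lambda R$ is convex. Direct calculation gives
$$f(s)=s(H_{1-s}-R),\qquad f'(s)=R_s-R .$$
Thus $|\min_{[s,1]}f|^+<|f(s)|^+$ exactly when f(s)>0 and f′(s)<0.

The threshold formula is immediate from Theorem 1(a). If $R_s<H_{1-s}$, then at $R=H_{1-s}$ we have f(s)=0 and f′(s)<0. So min f<0, and the threshold is strictly smaller than $H_{1-s}$. For constant E and a non-flat source, $R_s=H(A)<H_{1-s}$.

**Corollary 2(b).** For a non-flat source, the conditional distributions $q_\beta$ are distinct for distinct β. Uniqueness in (2) therefore gives
$$H^\uparrow_\alpha<\log\|1/p\|_{-r}\le H(A|E)$$
and
$$\mu H^\uparrow_{1/(1-\mu)}<-\log\mathbb E\,q_\alpha(A|E)^\mu\qquad(0<\mu<r).\tag{10}$$

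Suppose $H^\uparrow_\alpha\le R<H(A|E)$. The objective in Theorem 1(d) is nonpositive at both endpoints and positive for small μ>0. Its maximum is therefore interior, and (10) gives strictness.

At R=H(A|E), Theorem 1(d) gives zero. The objective in (T4) vanishes at μ=0 and has derivative $\mathbb E[-\log q_\alpha(A|E)]-H(A|E)>0$ there. So the right side of (T4) is positive. ∎

## 7. Proof of Theorem 4

Take (κ,ρ) from (1). In every case of the theorem, ρ≤1. Define ψ as in Proposition 6 with $t_0=|\rho|^+$ and $t_1=1$, and put $y=\mathbb E\psi(X_\kappa)$. We claim that
$$c\min\{1,y\}\le U\le Cn\min\{1,y\},\tag{11}$$
with positive constants independent of n and F. We use the bound U≤n log|𝒜|.

- **ρ>0.** The function $(1+x)^\rho-1$ is within constant factors of $\psi(x)=\min\{x,x^\rho\}$. So $U=\rho^{-1}\log(1+z)$ with z within constant factors of y, and (11) follows.
- **ρ<0.** The function $1-(1+x)^\rho$ is within constant factors of ψ(x)=min{x,1}. So $U=-|\rho|^{-1}\log(1-z)$ with z within constant factors of y. Always U≥z/|ρ|. If z≤1/2, then U≤2z/|ρ|. Otherwise U≤2zn log|𝒜|.
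- **ρ=0.** Here $U=\mathbb E\log(1+X_1)$. For a constant C≥1,
$$(\log2)\min\{X_1,1\}\le\log(1+X_1)\le\min\{X_1,Cn\},$$
because $1+X_1\le1/P^n(A^n|E^n)$.

By (11) and Proposition 6, the exponent equals
$$\Big|\max_{|\rho|^+\le\lambda\le1}\Big\{\lambda R-\min_{\kappa|\rho|^+\le\sigma\le\kappa\lambda}\Phi(\sigma,\lambda)\Big\}\Big|^+.$$
By (7), the convex function Φ(·,λ) has minimum Λ(λ) at σ=λ/(1+λ). It remains to compare this point with the allowed interval for σ.

- For $U_{1-s}$, the interval is [s,λ]. The minimum is at max{s,λ/(1+λ)}.
- For either entropy with α≥1, the interval is [0,κλ] with κ≥1. It contains λ/(1+λ).
- For $U^\uparrow_\alpha$ with 1/2≤α<1, the interval is [ρ/(1+ρ), λ/(1+ρ)]. It contains λ/(1+λ) because λ≥ρ.

This proves both formulas.

For large R, the right side of (T5) equals $R-H_0=R-\Phi(1,1)$. For a non-flat source, Cauchy–Schwarz gives Φ(1/2,1)<Φ(1,1). By convexity, Φ(max{s,1/2},1)<Φ(1,1) for s<1. Taking λ=1 in (a) proves the strictness claim. ∎

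## 8. Proof of Theorem 5

Write $Z(F)=\exp(\rho U^\uparrow_\alpha(F))$. A constant hash has $Z=\exp(n\Lambda(\rho))$, and Λ(ρ)>0.

### Part (b)

Let $\bar X$ be the value of $X_\alpha$ for a constant hash. Then $0\le X_\alpha\le\bar X$ and $\mathbb E[X_\alpha\mid A^n,E^n]\le\varepsilon\bar X/M$. When $\bar X>0$, convexity gives
$$(1+X_\alpha)^\rho-1\le\frac{X_\alpha}{\bar X}\big((1+\bar X)^\rho-1\big).$$
Hence
$$Z(F)-1\le\frac\varepsilon M\big(\exp(n\Lambda(\rho))-1\big).$$

For large n, let F be constant with probability (ε−1)/M and random binning otherwise. This hash is ε-universal, and
$$Z(F)-1\ge\frac{\varepsilon-1}M\big(\exp(n\Lambda(\rho))-1\big).$$
So $\sup_FZ(F)-1=\exp(n(\Lambda(\rho)-R)+O(1))$, and both formulas follow.

### Reduction to bin sizes

For a nonempty set T, put
$$B_m=|T\cap F^{-1}(m)|,\qquad b_T(F)=\frac1{|T|}\,\mathbb E_F\sum_mB_m^{1+\rho}.$$
By definition,
$$Z(F)=\mathbb E_F\sum_{e,m}\Big(\sum_{a:\,F(a)=m}P^n(a,e)^\alpha\Big)^{1+\rho}.$$
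Split the inner sum by joint type, and use $\sum x_j^{1+\rho}\le(\sum x_j)^{1+\rho}\le J^\rho\sum x_j^{1+\rho}$. With T the random conditional type class of Section 3, this gives
$$\mathbb E\,b_T(F)\le Z(F)\le J^\rho\,\mathbb E\,b_T(F).\tag{12}$$

### Part (a)

For random binning, $b_T=\mathbb E(1+B)^\rho$, where B is Binomial(N−1,1/M). The j-th factorial moment of B is at most $(N/M)^j$. Comparing with an integer moment of order at least ρ gives $b_T\le C_\rho(1+N/M)^\rho$.

The upper bound now follows from (12), (8) and (9). The lower bound is $U^\uparrow_\alpha\ge L$, from Theorem 3(c).

### Part (c)

It is classical that universal₂ families can have unusually large bins [8]. We need the following sharp estimate for moments.

**Lemma 7.** Let |T|=N≥1, M≥2, ρ≥1, and
$$\beta(N)=1+(N/M)^\rho+\frac{N^\rho}{N+M}.$$

(i) Every 1-universal F satisfies $b_T(F)\le2^{\rho+1}\beta(N)$.

(ii) There is a 1-universal F on T, with each value F(a) uniform, that is constant with probability at least 1/(N+M). It satisfies $b_T(F)\ge\beta(N)/3$.

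*Proof.* (i) Universality gives
$$\mathbb E\sum_mB_m(B_m-1)\le N(N-1)/M.\tag{13}$$
If N≤M, use $B_m^{1+\rho}\le B_m+2N^{\rho-1}B_m(B_m-1)$. This gives $b_T\le1+2N^\rho/M\le4\beta(N)$.

If N>M, then (13) and $\sum_mB_m=N$ give $\mathbb E\sum_m(B_m-N/M)^2\le N$. Since $|B_m-N/M|\le N$,
$$B_m^{1+\rho}\le2^\rho\big[(N/M)^{1+\rho}+N^{\rho-1}(B_m-N/M)^2\big].$$
Hence $b_T\le2^\rho[(N/M)^\rho+N^{\rho-1}]\le2^{\rho+1}\beta(N)$.

(ii) Put k=⌈N/M⌉ and embed T in a set of kM<N+M points. With probability 1/(kM), use a uniformly random constant map. Otherwise, use a uniformly random map taking each value exactly k times. Two distinct points collide with probability
$$\frac1{kM}+\Big(1-\frac1{kM}\Big)\frac{k-1}{kM-1}=\frac1M .$$
The constant maps give $b_T\ge N^\rho/(N+M)$. Every hash has $b_T\ge1$, and $b_T\ge(N/M)^\rho$ by convexity. Averaging these three bounds proves (ii). ∎

By (12) and Lemma 7(i), every 1-universal hash satisfies
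$$Z(F)\le2^{\rho+1}J^\rho\,\mathbb E\beta(N).$$
By (4) and (5), the first two terms of $\mathbb E\beta(N)$ have exponential rates 0 and Λ(ρ)−ρR. By (4), the minimax theorem and (5), the third has rate
$$\begin{aligned}\max_Q\{\rho h(Q)-\max\{h(Q),R\}-D(Q)\}&=\max_Q\min_{0\le\lambda\le1}\{(\rho-1+\lambda)h(Q)-\lambda R-D(Q)\}\\&=\min_{0\le\lambda\le1}\{\Lambda(\rho-1+\lambda)-\lambda R\}.\end{aligned}$$
This proves the upper bound. We now prove the three equality cases.

*E is a function of A.* A sequence a determines its side information and its joint type, so the possible sets T are pairwise disjoint. On each, use an independent copy of the hash in Lemma 7(ii). Give all other points independent uniform values. Points in different blocks collide with probability exactly 1/M, so the combined hash is 1-universal. By (12), it has $Z\ge\mathbb E\beta(N)/3$, which matches the upper bound.

*R≥log|𝒜|.* Apply Lemma 7(ii) to all of $\mathcal A^n$. The hash is constant with probability at least 1/(2M), so
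$$Z\ge\max\{1,\exp(n\Lambda(\rho))/(2M)\}.$$
Taking λ=1 and using ρ>1 shows that the upper bound is at most $|\Lambda(\rho)-R|^+/\rho$. The two bounds agree.

*ρR≤Λ(ρ)−Λ(ρ−1).* Taking λ=0 shows that the upper bound equals $|H^\uparrow_\alpha-R|^+$. Random binning attains it, by part (a). ∎
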